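\documentclass[tbtags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Integrality and creation operators]{Direct proofs of the integrality of the $(q,t)$-Kostka coefficients and of the Lapointe--Vinet creation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $(q,t)$-Kostka coefficients lie in $\mathbb Z[q,t]$ by a short induction, in which a Macdonald operator removes the first column of a partition. No creation operator is needed. We also prove, independently, that the three operators of Lapointe and Vinet add a column to a Macdonald polynomial. Here an adjoint and an induction on the number of variables replace the Pieri formula and the hypergeometric summation.
\end{abstract}
\maketitle

\section{Introduction and background}

We work with symmetric polynomials in $x_1,\dots,x_N$ over $\mathbb Q(q,t)$, in the conventions of Macdonald's book \cite{Mac}. Every result that we use without proof comes from that book and is stated in this section.

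The monic Macdonald polynomials $P_\lambda$ with $\ell(\lambda)\le N$ form a basis of the symmetric polynomials, and $P_\lambda$ is homogeneous of degree $|\lambda|$. They satisfy \cite[VI, \S4]{Mac}
\begin{equation}\label{stab}
\begin{aligned}
P_\lambda(x_1,\dots,x_{N-1},0)&=P_\lambda(x_1,\dots,x_{N-1}) &&\text{if }\ell(\lambda)<N,\\
P_\lambda&=x_1\cdots x_N\,P_{\lambda-(1^N)} &&\text{if }\ell(\lambda)=N.
\end{aligned}
\end{equation}
For $L\subseteq\{1,\dots,N\}$, put $x_L=\prod_{i\in L}x_i$, and let $T_L$ replace $x_i$ by $qx_i$ for each $i\in L$. Set
\begin{equation}\label{A}
\begin{split}
\tilde A_L&=\prod_{i\in L,\ j\notin L}\frac{x_i-t^{-1}x_j}{x_i-x_j},\\
A_L&=t^{\binom{|L|}2}\prod_{i\in L,\ j\notin L}\frac{tx_i-x_j}{x_i-x_j}
=t^{(N-1)|L|-\binom{|L|}2}\tilde A_L .
\end{split}
\end{equation}
The Macdonald operator $M_N(X)=\sum_L X^{|L|}A_LT_L$ is diagonal in this basis \cite[VI (4.15)]{Mac}:
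\begin{equation}\label{eig}
M_N(X)P_\lambda=\prod_{i=1}^N(1+Xq^{\lambda_i}t^{N-i})\,P_\lambda .
\end{equation}
We write $M_I(X)$ and $\tilde A^I_L$ for the same objects formed with only the variables $x(I)=\{x_i:i\in I\}$.

Let $a(s)$ and $l(s)$ be the arm and leg lengths of a square $s$, and put
\[
c_\lambda=\prod_{s\in\lambda}(1-q^{a(s)}t^{l(s)+1}),\qquad
c'_\lambda=\prod_{s\in\lambda}(1-q^{a(s)+1}t^{l(s)}),\qquad
J_\lambda=c_\lambda P_\lambda .
\]
Deleting the first column of a diagram does not change the arms and legs of the other squares. Hence, if $\ell(\nu)=k$,
\begin{equation}\label{col}
\frac{c_\nu}{c_{\nu-(1^k)}}=\prod_{i=1}^k(1-q^{\nu_i-1}t^{k+1-i}),\qquad
\frac{c'_\nu}{c'_{\nu-(1^k)}}=\prod_{i=1}^k(1-q^{\nu_i}t^{k-i}).
\end{equation}
With $(u;q)_n=\prod_{0\le r<n}(1-uq^r)$, the Cauchy formula is \cite[VI (4.13), (8.3)]{Mac}
\begin{equation}\label{cauchy}
\Pi(x,y):=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
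=\sum_\mu J_\mu(x)\,\frac{P_\mu(y)}{c'_\mu}.
\end{equation}
For real $q,t\in(0,1)$, the $P_\lambda$ are pairwise orthogonal \cite[VI (9.5)]{Mac} for the positive definite form
\begin{equation}\label{torus}
(f,g)=\int f(x)\,g(x^{-1})\,w(x)\,dx,\qquad
w(x)=\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty},
\end{equation}
where $dx$ is the Haar measure of the torus $|x_1|=\dots=|x_N|=1$.

In infinitely many variables, the Schur functions $s_\lambda$ determine a basis $S_\lambda(x;t)$, and this basis determines the $(q,t)$-Kostka coefficients \cite[III (4.7), VI (8.11)]{Mac}:
\begin{equation}\label{K}
\prod_{i,j}\frac{1-tx_iy_j}{1-x_iy_j}=\sum_\lambda S_\lambda(x;t)s_\lambda(y),
\qquad
J_\mu(x)=\sum_\lambda K_{\lambda\mu}(q,t)S_\lambda(x;t).
\end{equation}
These rational functions obey the duality \cite[VI (8.15)]{Mac}
\begin{equation}\label{dual}
K_{\lambda\mu}(q,t)=K_{\lambda'\mu'}(t,q).
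\end{equation}

For $1\le k\le N$, Lapointe and Vinet \cite{LV} consider three operators. In the first, $e_k$ is multiplication by the elementary symmetric polynomial.
\begin{align}
B^{(1)}_k&=\frac{1}{(q^{-1};t^{-1})_{N-k}}\,M_N(-t^{k+1-N}q^{-1})\,e_k,\label{B1}\\
B^{(2)}_k&=\sum_{|I|=k}x_I\sum_{m=0}^{N-k}\ \sum_{\substack{S\supseteq I\\ |S|=k+m}}
\frac{q^{-m}}{(t^{k+1-N}q^{-1};t)_m}\,\tilde A_S\,M_S(-t^{1-m}),\label{B2}\\
B^{(3)}_k&=\sum_{|I|=k}x_I\,\tilde A_I\,M_I(-t).\label{B3}
\end{align}
Their main result is the creation formula
\begin{equation}\label{create}
B^{(i)}_kJ_\lambda=J_{\lambda+(1^k)}\qquad(\ell(\lambda)\le k,\ i=1,2,3),
\end{equation}
and from the case $i=3$ they deduce that
\begin{equation}\label{int}
K_{\lambda\mu}(q,t)\in\mathbb Z[q,t].
\end{equation}

We prove \eqref{create} in Section~2 and \eqref{int} in Section~3. The two sections are independent, so a reader interested only in integrality can go straight to Section~3. Both proofs use the same observation: by \eqref{stab}, the coefficient of $P_\mu$ in a symmetric polynomial can be computed in exactly $\ell(\mu)$ variables, and there $P_\mu$ is divisible by the product of the variables. In Section~2 this shows that the unwanted terms in \eqref{create} vanish. In Section~3 it lets us remove a column of $\mu$ without introducing a denominator.

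The proof in \cite{LV} obtains $B_k^{(1)}$ from the Pieri formula, and transforms it by a ${}_1\phi_1$ summation and an identity of Garsia and Tesler. The other shortest proofs of \eqref{int} that we know also construct creation operators first. Kirillov and Noumi \cite{KN} turn the creation property into an identity for $\Pi(x,y)$ that does not involve $q$, and verify it at $q=t$ by means of determinants. Garsia and Zabrocki \cite{GZ} work at $q=0$ instead. They apply a plethystic twist to Hall--Littlewood creation operators, and use the polynomiality of the Kostka--Foulkes coefficients in place of \eqref{dual}.

Our debts to earlier work are as follows. The column-removing operator of Section~3, with its action on $P_\nu/c'_\nu$, appears in \cite[Lemma~4.1]{KN} and \cite[Proposition~1.2]{GZ} as a first step towards creation operators. Our point is that this step already gives integrality, so the rest of the construction can be omitted. The final appeal to duality is that of \cite{KN,LV}. A statement dual to Lemma~\ref{strip} can be read from \eqref{create} together with the determinantal formula of Lapointe, Lascoux and Morse \cite[Corollary~4.3]{LLM}. In Section~2, the operator $C_N(0)$ is the operator $K^+_k$ of \cite{KN}, and Lemma~\ref{adj} adapts the usual proof that $M_N(X)$ is self-adjoint. The adjoint of $B_k^{(1)}$ for \eqref{torus} was used in \cite{LV2} to compute norms.

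\section{Proofs of the creation formulas}

Fix $k\ge1$. For Laurent polynomials $a(\xi)$ and $b(\xi)$ in one variable, define
\begin{equation}\label{D}
D_N(a,b)=\sum_{L\subseteq\{1,\dots,N\}}(-t^k)^{|L|}\,t^{-\binom{|L|}2}\,\tilde A_L
\prod_{j\notin L}a(x_j)\prod_{i\in L}b(x_i)\;T_L .
\end{equation}
By \eqref{A}, we have $D_N(1,u)=M_N(-t^{k+1-N}u)$ for a constant $u$. For any polynomial $p(\xi)$, it is clear that
\begin{equation}\label{absorb}
D_N(a,b)\circ p(x_1)\cdots p(x_N)=D_N\bigl(a(\xi)p(\xi),\,b(\xi)p(q\xi)\bigr).
\end{equation}
If $a$ and $b$ are polynomials and $f$ is a symmetric polynomial, then $D_N(a,b)f$ is a symmetric polynomial. Indeed, its product with $\Delta=\prod_{i<j}(x_i-x_j)$ is an antisymmetric polynomial.

Let $\beta$ be an indeterminate, and let $C_N(\beta)$ be the coefficient of $z^k$ in
\[
D_N(1+z\xi,\ \beta+z\xi).
\]
We shall see that $\beta=q^{-1}$ gives $B^{(1)}_k$, up to a scalar, and that $\beta=0$ gives $B^{(3)}_k$.

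\begin{theorem}\label{family}
If $\ell(\lambda)\le k\le N$, then
\begin{equation}\label{fam}
C_N(\beta)J_\lambda=(\beta;t^{-1})_{N-k}\,J_{\lambda+(1^k)} .
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We need two properties of \eqref{D}.

\begin{lemma}\label{res}
For polynomials $a,b$ and a symmetric polynomial $f$,
\[
\bigl(D_N(a,b)f\bigr)\big|_{x_N=0}
=\bigl(a(0)-t^{k+1-N}b(0)\bigr)\,D_{N-1}(a,b)\bigl(f|_{x_N=0}\bigr).
\]
\end{lemma}

\begin{proof}
Let $L\subseteq\{1,\dots,N-1\}$. At $x_N=0$, the terms of $D_N$ indexed by $L$ and by $L\cup\{N\}$ are both multiples of the term of $D_{N-1}$ indexed by $L$. The first multiplier is $a(0)$. The second is
\[
-t^k\cdot t^{-|L|}\cdot t^{-(N-1-|L|)}\,b(0)=-t^{k+1-N}b(0).\qedhere
\]
\end{proof}

\begin{lemma}\label{adj}
Let $q,t\in(0,1)$. For real polynomials $a,b$ and real symmetric polynomials $f,g$,
\[
\bigl(D_N(a,b)f,\ g\bigr)=\bigl(f,\ D_N\bigl(a(\xi^{-1}),\,b(q^{-1}\xi^{-1})\bigr)g\bigr).
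\]
\end{lemma}

\begin{proof}
We compare the terms indexed by a given $L$. Up to the constant in \eqref{D}, the integrand on the left is
\[
F(x)=\tilde A_L(x)\,w(x)\prod_{j\notin L}a(x_j)\prod_{i\in L}b(x_i)\;(T_Lf)(x)\,g(x^{-1}).
\]
Let $\sigma$ be the substitution $x_i\mapsto q^{-1}x_i^{-1}$ for $i\in L$ and $x_j\mapsto x_j^{-1}$ for $j\notin L$. A pair $i\in L$, $j\notin L$ contributes to $\tilde A_Lw$ the factor
\[
t^{-1}\,\frac{(qu;q)_\infty\,(u^{-1};q)_\infty}{(qtu;q)_\infty\,(tu^{-1};q)_\infty},
\qquad u=x_i/x_j .
\]
This factor is holomorphic for $t<|u|<(qt)^{-1}$. It is fixed by $\sigma$, which exchanges $qu$ and $u^{-1}$. For any other pair, $\sigma$ just inverts $x_i/x_j$. So $\sigma$ fixes $\tilde A_Lw$, and
\[
F(\sigma x)=\tilde A_L(x)\,w(x)\prod_{j\notin L}a(x_j^{-1})\prod_{i\in L}b(q^{-1}x_i^{-1})\;(T_Lg)(x)\,f(x^{-1}).
\]
Since the form \eqref{torus} is symmetric, this integrates to the term on the right. Finally, the circles $|x_i|=1$ with $i\in L$ can be dilated together to radius $q^{-1}$ without meeting a singularity of $F$. Cauchy's theorem therefore gives $\int F(x)\,dx=\int F(\sigma x)\,dx$.
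\end{proof}

We now prove \eqref{fam} by induction on $N$. We may take $q,t$ to be algebraically independent numbers in $(0,1)$, and $\beta,z$ to be real.

For $N=k$ we have $C_k(\beta)=x_1\cdots x_kM_k(-t)$, and \eqref{fam} follows from \eqref{eig}, \eqref{stab} and \eqref{col}.

Let $N>k$. By Lemma~\ref{res} and the induction hypothesis, the two sides of \eqref{fam} agree at $x_N=0$. By \eqref{stab}, their difference is then a combination of the $P_\mu$ with $\ell(\mu)=N$. The right side is orthogonal to these $P_\mu$, so it suffices to show that the left side is too. Write $P_\mu=x_1\cdots x_N\,g$. Lemma~\ref{adj} and \eqref{absorb} give
\[
\bigl(D_N(1+z\xi,\beta+z\xi)J_\lambda,\ P_\mu\bigr)=(J_\lambda,h),
\qquad h=D_N(z+\xi,\ z+q\beta\xi)\,g .
\]
Set $x_N,\dots,x_{k+1}$ equal to zero in $h$, one after another. At the last step Lemma~\ref{res} produces the factor $z-t^0z=0$. By \eqref{stab}, the symmetric polynomial $h$ is thus a combination of the $P_\nu$ with $\ell(\nu)>k$, and so $(J_\lambda,h)=0$. Taking the coefficient of $z^k$ completes the proof of Theorem~\ref{family}.\qed

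\begin{theorem}\label{main}
If $\ell(\lambda)\le k\le N$, then
\[
B^{(1)}_kJ_\lambda=B^{(2)}_kJ_\lambda=B^{(3)}_kJ_\lambda=J_{\lambda+(1^k)} .
\]
\end{theorem}

\begin{proof}
By \eqref{absorb}, $D_N(1,q^{-1})\circ\prod_i(1+zx_i)=D_N(1+z\xi,\,q^{-1}+z\xi)$. The coefficient of $z^k$ gives $(q^{-1};t^{-1})_{N-k}B_k^{(1)}=C_N(q^{-1})$, which settles $B^{(1)}_k$.

For $B_k^{(3)}$ we use the familiar identity
\begin{equation}\label{er}
\sum_{|I|=r}x_I\tilde A_I=e_r .
\end{equation}
To check it, multiply by $\Delta$ as before to see that the left side is a symmetric polynomial. It is homogeneous of degree $r$ and has degree at most one in each variable, so it is a multiple of $e_r$. Setting $x_N,\dots,x_{r+1}$ to zero in turn shows that the multiplier is $1$.

Now expand $M_I(-t)$ in \eqref{B3}. For $L\subseteq I$ we have $\tilde A_I\tilde A^I_L=\tilde A_L\tilde A^{L^c}_{I\setminus L}$. The coefficient of $T_L$ in $B_k^{(3)}$ is therefore
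\[
(-t^k)^{|L|}\,t^{-\binom{|L|}2}\,\tilde A_L\,x_L
\sum_{I'\subseteq L^c,\ |I'|=k-|L|}x_{I'}\tilde A^{L^c}_{I'} .
\]
By \eqref{er}, the last sum is $e_{k-|L|}(x(L^c))$. Comparison with \eqref{D} gives $B^{(3)}_k=C_N(0)$, which settles $B^{(3)}_k$.

The terms of \eqref{B2} with $m=0$ add up to $B^{(3)}_k$. As in \cite{LV}, we show that the other terms annihilate $J_\lambda$. Let $|S|=k+m>k$. The eigenvalue of $M_S(-t^{1-m})$ on $J_\nu(x(S))$ contains the factor $1-q^{\nu_{k+1}}$, which is zero when $\ell(\nu)\le k$. Take $y=(y_1,\dots,y_k)$ in \eqref{cauchy}, so that only such partitions occur. Then $M_S(-t^{1-m})$ annihilates $\Pi(x(S),y)$, hence also $\Pi(x,y)=\Pi(x(S),y)\,\Pi(x(S^c),y)$. It therefore annihilates the coefficient $J_\lambda(x)$ of $P_\lambda(y)/c'_\lambda$.
\end{proof}

\section{Integrality and concluding remarks}

\begin{theorem}\label{kostka}
For all partitions $\lambda$ and $\mu$, we have $K_{\lambda\mu}(q,t)\in\mathbb Z[q,t]$.
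\end{theorem}

\noindent\emph{Proof.} Extend the scalars from $\mathbb Q(q,t)$ to the fraction field of $\mathbb Z[[q,t]]$. Let $R=\mathbb Z[[q]][t]$ be the ring of integer power series whose degree in $t$ is bounded.

\begin{lemma}\label{strip}
Let $f$ be a symmetric polynomial in $x_1,\dots,x_N$ with coefficients in $R$, and write
\[
f=\sum_{\ell(\nu)\le N}\gamma_\nu\,\frac{P_\nu}{c'_\nu}.
\]
Then every $\gamma_\mu$ lies in $R$.
\end{lemma}

\begin{proof}
We use induction on $|\mu|$, for all $N$ and $f$ at once. If $\mu$ is empty, then $\gamma_\mu$ is the constant term of $f$.

Otherwise let $k=\ell(\mu)$. Setting $x_{k+1}=\dots=x_N=0$ does not change $\gamma_\mu$, so we may assume that $N=k$. The eigenvalue of $M_k(-1)$ on $P_\nu$ is $\prod_{i=1}^k(1-q^{\nu_i}t^{k-i})$. It is zero if $\nu_k=0$, and by \eqref{col} it is $c'_\nu/c'_{\nu-(1^k)}$ if $\nu_k>0$. Hence, by \eqref{stab},
\begin{equation}\label{lower}
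\frac{M_k(-1)f}{x_1\cdots x_k}=\sum_{\ell(\nu)=k}\gamma_\nu\,\frac{P_{\nu-(1^k)}}{c'_{\nu-(1^k)}} .
\end{equation}
Let $\Delta=\prod_{i<j}(x_i-x_j)$. Each $\Delta A_L$ lies in $\mathbb Z[t][x]$, so $\Delta\,M_k(-1)f$ lies in $R[x]$. Exact division by $x_i-x_j$ or by $x_i$ introduces no denominator. Thus the symmetric polynomial \eqref{lower} has coefficients in $R$. The induction hypothesis, applied to it and to $\mu-(1^k)$, gives $\gamma_\mu\in R$.
\end{proof}

Choose $N\ge\ell(\mu)$. Let $\hat s_\lambda(y)$ be the Schur function $s_\lambda$ evaluated at the variables $q^ry_j$, where $r\ge0$ and $1\le j\le N$. It is a symmetric polynomial in $y_1,\dots,y_N$ with coefficients in $\mathbb Z[[q]]$. With these variables, the first formula in \eqref{K} becomes
\[
\Pi(x,y)=\sum_\lambda S_\lambda(x;t)\,\hat s_\lambda(y).
\]
Comparing the coefficients of $S_\lambda(x;t)$ here and in \eqref{cauchy}, we obtain
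\begin{equation}\label{transpose}
\hat s_\lambda(y)=\sum_{\ell(\nu)\le N}K_{\lambda\nu}(q,t)\,\frac{P_\nu(y)}{c'_\nu}.
\end{equation}
By Lemma~\ref{strip}, $K_{\lambda\mu}(q,t)$ is an integer power series of bounded degree in $t$. The same holds for $K_{\lambda'\mu'}(q,t)$, so by \eqref{dual} the series $K_{\lambda\mu}(q,t)$ also has bounded degree in $q$. It is therefore a polynomial with integer coefficients.\qed

\medskip

The $S_\lambda(x;t)$ have coefficients in $\mathbb Z[t]$, by \eqref{K}. Theorem~\ref{kostka} thus also shows that the monomial coefficients of $J_\mu$ lie in $\mathbb Z[q,t]$, which in \cite{LV,KN} is a step on the way to \eqref{int}.

The proof is also an algorithm. Start from $\hat s_\lambda$, and for $k=\mu'_1,\mu'_2,\dots$ in turn, restrict to $k$ variables and apply the operator in \eqref{lower}. When $|\lambda|=|\mu|$, what remains is $K_{\lambda\mu}(q,t)$. For example, in two variables,
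\[
\hat s_{(2)}=\frac{y_1^2+y_2^2}{(1-q)(1-q^2)}+\frac{y_1y_2}{(1-q)^2}.
\]
The operator in \eqref{lower} sends $y_1^2+y_2^2$ to $-(1-t)(1-q^2)$ and $y_1y_2$ to $(1-q)(1-qt)$. Hence
\[
K_{(2),(1,1)}(q,t)=\frac{-(1-t)+(1-qt)}{1-q}=t .
\]

Other routes to \eqref{int} go through plethystic formulas \cite{GT,GR}, affine Hecke algebras \cite{KN2,Knop} or interpolation polynomials \cite{Sahi}, and it also follows from the combinatorial formula of \cite{HHL}. Our argument says nothing about the signs of the coefficients. Their nonnegativity is a theorem of Haiman \cite{Hai}, and the recent preprint \cite{GGQZ} gives a new proof that starts from \cite{HHL}.

\end{document}
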